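\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setenumerate{label=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A dichotomy for bipartite swapping in antiferromagnetic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
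Lee, Oh and Seo conjectured that
\[
\hom(H,G)^2\le \hom(H\times K_2,G)
\]
for every graph $H$ and every antiferromagnetic graph $G$, i.e., every nonnegative symmetric matrix with at most one positive eigenvalue. We determine exactly which antiferromagnetic graphs satisfy this inequality in every uniform external field: they are those whose vertices can be ordered so that all $2\times2$ minors are nonpositive. In particular, the conjecture is false. The same condition characterises when the Bethe approximation is a lower bound on all bipartite graphs in all such fields. This gives converses to theorems of Csikv\'ari and Ruozzi.

The classification for the displayed inequality extends to all non-degenerate weighted graphs, with no spectral assumption. Exactly one further family appears, the blow-ups of tensor products of two antiferromagnetic two-spin models. The proof simulates non-uniform fields by trees in a single uniform field, and then studies the geometry of four-point configurations.
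\end{abstract}

\section{Introduction}

A \emph{weighted graph} $G$ is a symmetric matrix with nonnegative entries, indexed by a finite set $\Omega$ of \emph{colours}. For a simple graph $H$, the weighted number of homomorphisms from $H$ to $G$ is
\[
\hom(H,G)=\sum_{\phi\colon V(H)\to\Omega}\ \prod_{uv\in E(H)}G(\phi(u),\phi(v)).
\]
It counts independent sets when $G$ is an edge with one loop, and proper $q$-colourings when $G=K_q$.

Upper bounds on $\hom(H,G)$ are best understood for bipartite $H$. Kahn~\cite{Kahn} for independent sets, and Galvin and Tetali~\cite{GT} in general, showed that $K_{d,d}$ maximises $\hom(H,G)^{1/v(H)}$ amongst $d$-regular bipartite graphs. Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} extended this to triangle-free graphs and to irregular degrees. Such bounds pass to all graphs $H$ once we know that
\begin{equation}\label{eq:swap}
\hom(H,G)^2\le\hom(H\times K_2,G),
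\end{equation}
where the tensor product $H\times K_2$ is the bipartite double cover of $H$. Zhao~\cite{Zhao10} proved~\eqref{eq:swap} for independent sets with his `bipartite swapping trick', and in~\cite{Zhao11} he began to study which targets $G$ satisfy it for every $H$.

Several sufficient conditions are known~\cite{Csikvari,Sernau,Zhao11}. We say that $G$ is \emph{Monge} if $\Omega$ has a linear order such that
\begin{equation}\label{eq:monge}
G(a,c)\,G(b,d)\le G(a,d)\,G(b,c)\qquad\text{whenever $a<b$ and $c<d$}.
\end{equation}
Extending Zhao's result for threshold graphs, Csikv\'ari~\cite{Csikvari} proved~\eqref{eq:swap} for these matrices, which he calls $TN_2$. Neither $K_q$ nor the antiferromagnetic Potts model is Monge for $q\ge3$, but the inequality was expected to hold for them too.

\begin{conjecture}[Conjecture~5.1 in~\cite{Zhao11}]\label{conj:zhao}
The inequality~\eqref{eq:swap} holds for every $H$ and $G=K_q$.
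\end{conjecture}

A weighted graph is \emph{antiferromagnetic} if it has at most one positive eigenvalue. Using Lorentzian polynomials, Lee, Oh and Seo~\cite{LOS} proved~\eqref{eq:swap} for all antiferromagnetic $G$ when $H$ arises from a bipartite graph by substituting cliques for vertices. They proposed that no condition on $H$ is needed.

\begin{conjecture}[Conjecture~7.2 in~\cite{LOS}]\label{conj:LOS}
The inequality~\eqref{eq:swap} holds for every $H$ and every antiferromagnetic $G$.
\end{conjecture}

For lower bounds the spectral condition does suffice: Lee and Seo~\cite{LS} recently proved that cliques minimise $\hom(H,G)^{1/v(H)}$ amongst $d$-regular graphs whenever $G$ is antiferromagnetic.

We determine the exact scope of Conjecture~\ref{conj:LOS}. A \emph{blow-up} of $G$ replaces each colour by a positive number of identical copies, and this preserves antiferromagnetism. We therefore say that $G$ is \emph{swapping} if every blow-up of $G$ satisfies~\eqref{eq:swap} for every $H$. For a \emph{field} $\lambda\in\RR_{\ge0}^\Omega$, write
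\[
Z(H)=\sum_{\phi\colon V(H)\to\Omega}\ \prod_{uv\in E(H)}G(\phi(u),\phi(v))\prod_{v\in V(H)}\lambda(\phi(v)).
\]
This is the $G$-chromatic function of~\cite{LOS}. By homogeneity and continuity, $G$ is swapping if and only if $Z(H)^2\le Z(H\times K_2)$ for all $H$ and $\lambda$. The field is always \emph{uniform}: every vertex of $H$ receives the same $\lambda$.

Our first main result is the following dichotomy. Lifts and the Bethe partition function $Z_{\mathrm B}$ are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:AFM}
For an antiferromagnetic graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is swapping;
\item $Z(H')^2\le Z(H\times K_2)^k$ for every field, every $H$, every $k$ and every $k$-lift $H'$ of $H$;
\item $Z(H')\le Z(H)^2$ for every field, every bipartite $H$ and every $2$-lift $H'$ of $H$;
\item $Z(H)\ge Z_{\mathrm B}(H)$ for every field and every bipartite $H$;
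\item $G$ is Monge;
\item every induced subgraph of $G$ on at most four colours is Monge.
\end{enumerate}
If $G$ is not Monge, then each of {\rm(1)}, {\rm(3)} and {\rm(4)} fails for unicyclic graphs $H$ of arbitrarily large girth.
\end{theorem}

For three colours the answer is geometric. After rescaling the diagonal to $1$, an antiferromagnetic graph on three looped colours has the form $G(a,b)=\cosh d(a,b)$ for three points of the hyperbolic plane. By the hyperbolic law of cosines, it is Monge, and hence swapping, if and only if these points do not form an acute triangle. The three-state Potts model is the equilateral triangle. Thus Conjecture~\ref{conj:LOS} fails for some blow-up of every antiferromagnetic Potts model with $q\ge3$, at every temperature.

Our second main result removes the spectral assumption. Two colours are \emph{twins} if their rows are proportional. We call $G$ \emph{non-degenerate} if $G(a,a)G(b,b)\ne G(a,b)^2$ whenever $a$ and $b$ are not twins. This holds for an open dense set of weighted graphs and, by Lemma~\ref{lem:AFM}, for every antiferromagnetic graph.

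\begin{theorem}\label{thm:nondeg}
A non-degenerate weighted graph is swapping if and only if it is Monge or a blow-up of a tensor product $G_1\times G_2$ of two-vertex antiferromagnetic graphs.
\end{theorem}

The exceptional family consists of two antiferromagnetic two-spin layers, which the field may couple arbitrarily. It disappears if the copies of a colour may also be rescaled. A \emph{scaled blow-up} of $G$ is a weighted graph $G'(i,j)=w_iw_jG(p(i),p(j))$, where $p\colon V(G')\to\Omega$ is onto and all $w_i>0$. For this stronger requirement, no non-degeneracy is needed.

\begin{theorem}\label{thm:scaled}
Let $G$ be a connected non-bipartite weighted graph. Every scaled blow-up of $G$ satisfies~\eqref{eq:swap} for every $H$ if and only if $G$ is Monge.
\end{theorem}

That the Monge condition is sufficient in these theorems follows from the work of Csikv\'ari~\cite{Csikvari} and Ruozzi~\cite{Ruozzi}. The converses and the exceptional family are our contribution. The obstructions we use are cycles in a signed graph on pairs of colours. Closely related graphs underlie the sufficient conditions in~\cite{Csikvari,Zhao11} and the dichotomies for conservative constraint satisfaction problems~\cite{Chen,KZ}. In the latter setting, each vertex may be given its own field, which makes the obstructions easy to realise. We have only one field. Modifying it by pendant trees is a standard device in approximate counting, see e.g.~\cite{GJP}, but trees may only be able to push the field in a narrow range of directions. Our main idea is to push the uniform field far in the opposite directions beforehand, in such a way that the trees needed to undo this can still be built.

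This paper is organised as follows. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:suff} proves sufficiency. In Section~\ref{sec:frust} we describe the obstructions and prove Theorem~\ref{thm:scaled}. Section~\ref{sec:trees} develops the simulation by trees, and Section~\ref{sec:class} completes the proofs of Theorems~\ref{thm:AFM} and~\ref{thm:nondeg}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Zero rows of $G$ affect none of our statements, so we assume that there are none. A \emph{core} of $G$ is a subgraph induced on one colour from each class of twins. A core has no twins, and $G$ is a scaled blow-up of it. Scaled blow-ups of Monge graphs are Monge, as we may place the copies of each colour consecutively. Hence $G$ is Monge if and only if its core is. Since fields may have zero entries, properties (1)--(4) of Theorem~\ref{thm:AFM} pass to induced subgraphs.

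We call $G$ \emph{repulsive} if $G(a,a)G(b,b)<G(a,b)^2$ for all distinct $a,b$. In that case, all off-diagonal entries are positive.

\begin{lemma}\label{lem:AFM}
If $G$ is antiferromagnetic and $G(a,a)G(b,b)\ge G(a,b)^2$, then $a$ and $b$ are twins. In particular, $G$ is non-degenerate and its cores are repulsive.
\end{lemma}
\begin{proof}
As $\one^TG\one>0$, the matrix $G$ is negative semidefinite on $U=\{u:\one^TGu=0\}$. Let $d=G\one$ and $v=d_be_a-d_ae_b\in U$. The hypothesis gives $v^TGv\ge0$, so $u^TGv=0$ for all $u\in U$. Since also $\one^TGv=0$, we have $Gv=0$.
\end{proof}

\paragraph{Lifts.}
A \emph{$k$-lift} of $H$ replaces each vertex by $k$ copies and each edge by a perfect matching between the corresponding sets of copies. If $H_k$ is a uniformly random $k$-lift, then
\[
Z_{\mathrm B}(H)=\limsup_{k\to\infty}\bigl(\mathbb{E}\,Z(H_k)\bigr)^{1/k}.
\]
We take this as the definition. Vontobel~\cite{Vontobel} proved that it agrees with the usual variational one. A nonnegative function $f$ on a lattice is \emph{log-supermodular} if $f(x)f(y)\le f(x\wedge y)f(x\vee y)$ for all $x,y$.

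\begin{theorem}[Theorem~4.1 in~\cite{Ruozzi}]\label{thm:ruozzi}
Consider a factor graph with variables in $\{0,1\}$, nonnegative log-supermodular factors and partition function $Z$. Each of its $k$-covers has partition function at most $Z^k$.
\end{theorem}

\paragraph{Pairs of colours.}
A \emph{pair} is a two-element subset of $\Omega$. We write $ab$ for $\{a,b\}$ oriented from $a$ to $b$, and set
\[
\Delta(ab,cd)=G(a,d)G(b,c)-G(a,c)G(b,d).
\]
This is symmetric in the two pairs and changes sign when one of them is reversed. Once an orientation of each pair is fixed, $-\Delta$ is the second compound matrix $\Lambda^2G$. Two pairs $P,Q$, possibly equal, are \emph{adjacent} if $\Delta(P,Q)\ne0$.

A cyclic sequence $P_1,\dots,P_k$ of pairs, with repetitions allowed, is \emph{frustrated} if
\[
\prod_{i=1}^k\Delta(P_i,P_{i+1})<0.
\]
This does not depend on the orientations. A family of pairs is \emph{balanced} if it contains no frustrated sequence. By orienting along a spanning forest, as in Harary's theorem~\cite{Harary}, a balanced family can be oriented so that $\Delta\ge0$ on it. If the family is connected, this orientation is unique up to reversing all pairs.

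Suppose now that all off-diagonal entries of $G$ are positive. Let $L(a,b)=\log G(a,b)$, except that $L(a,a)=-R$ when $G(a,a)=0$, where $R$ is a large constant. We identify $ab$ with the vector $e_b-e_a$, and define a symmetric bilinear form on the vectors with coordinate sum zero by $\ip uv=-u^TLv$. Thus
\[
\ip{ab}{cd}=L(a,d)+L(b,c)-L(a,c)-L(b,d),
\]
and for large $R$ this always has the same sign as $\Delta(ab,cd)$. The form need not be positive definite. Write $D(a,b)=\ip{ab}{ab}$, so that $G$ is repulsive exactly when $D(a,b)>0$ for all $a\ne b$.

\begin{lemma}\label{lem:order}
If $G$ is repulsive and the family of all pairs is balanced, then $G$ is Monge.
\end{lemma}
\begin{proof}
Orient the pairs so that $\Delta\ge0$. A directed triangle $ab,bc,ca$ would give $D(a,b)=-\ip{ab}{bc}-\ip{ab}{ca}\le0$. So the orientation is a linear order, and it satisfies~\eqref{eq:monge}.
\end{proof}

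\section{Monge graphs and products}\label{sec:suff}

The first half of the next proof is Csikv\'ari's expansion~\cite{Csikvari}, applied to two layers at once. The additional observation is that a uniform field couples the layers with the same sign at every vertex, and that we are free to choose this sign.

\begin{proposition}\label{prop:suff}
Let $G$ be Monge or a tensor product of two two-vertex antiferromagnetic graphs. Then $Z(H')^2\le Z(H\times K_2)^k$ for every field, every $H$ and every $k$-lift $H'$ of $H$.
\end{proposition}
\begin{proof}
Write $G$ as a product of one or two \emph{layers} $G_i$, each on an ordered set $\Omega_i$ satisfying~\eqref{eq:monge}. If there are two layers, then $\Omega_i=\{0,1\}$ and both orders satisfy~\eqref{eq:monge}. After relabelling $\Omega_2$ if necessary, we may then assume that
\begin{equation}\label{eq:lsm}
\lambda(00)\lambda(11)\ge\lambda(01)\lambda(10).
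\end{equation}

First let $k=1$. Both $Z(H)^2$ and $Z(H\times K_2)$ are sums over two maps $\sigma,\tau\colon V(H)\to\Omega$. Group the terms according to the multisets $\{\sigma_i(v),\tau_i(v)\}$, for all vertices $v$ and layers $i$. Within a group, let the sign $s_{v,i}$ be $+1$ if $\sigma_i(v)$ takes the smaller element and $-1$ if it takes the larger. Every term of the group corresponds to the same number of sign vectors.

Suppose that the ends of an edge $uv$ carry the multisets $\{a\le b\}$ and $\{c\le d\}$ in layer $i$. This edge and layer contribute the factor $\alpha-\beta s_{u,i}s_{v,i}$ to $Z(H)^2$ and the factor $\alpha+\beta s_{u,i}s_{v,i}$ to $Z(H\times K_2)$, where
\[
\alpha+\beta=G_i(a,d)G_i(b,c),\qquad \alpha-\beta=G_i(a,c)G_i(b,d).
\]
By~\eqref{eq:monge}, we have $\alpha,\beta\ge0$. A vertex $v$ contributes $\lambda(\sigma(v))\lambda(\tau(v))$ to both sums. With one layer this is constant on the group. With two layers it equals $\alpha'+\beta's_{v,1}s_{v,2}$, where $\alpha',\beta'\ge0$ by~\eqref{eq:lsm}. Now expand the products and sum over the signs. Each resulting term for $Z(H\times K_2)$ is the absolute value of the corresponding term for $Z(H)^2$. This proves the case $k=1$.

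For general $k$, we have $Z(H')^2\le Z(H'\times K_2)$, and $H'\times K_2$ is a $k$-lift of $H\times K_2$. Reverse the order of every $\Omega_i$ on one side of $H\times K_2$. All edge factors and vertex factors are then log-supermodular. Encode each element of $\Omega_i$ by the indicator vector of the set of smaller elements. Valid codes form a sublattice of a Boolean cube, so the factors remain log-supermodular when extended by zero. Theorem~\ref{thm:ruozzi} gives $Z(H'\times K_2)\le Z(H\times K_2)^k$.
\end{proof}

\section{Frustrated cycles}\label{sec:frust}

Fix a positive field $\lambda$. For a rooted tree $T$, let $f_T(a)>0$ be the contribution to $Z(T)$ of the maps that send the root to $a$. A single vertex has $f_T=\lambda$. Joining the root of another tree $T'$ to the root of $T$ multiplies $f_T$ entrywise by $Gf_{T'}$.

Let $H$ be a $k$-cycle whose $i$-th vertex is the root of a tree $T_i$. Put $f_i=f_{T_i}$ and
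\begin{equation}\label{eq:M}
M=\diag(f_1)\,G\,\diag(f_2)\,G\cdots\diag(f_k)\,G.
\end{equation}
Then $Z(H)=\tr M$, and every connected $r$-lift of $H$ has partition function $\tr M^r$. For odd $k$, the graph $H\times K_2$ is a connected $2$-lift. A random $r$-lift is connected with probability $1/r$, so $Z_{\mathrm B}(H)\ge\limsup_r(\tr M^r)^{1/r}=\rho(M)$, the spectral radius of $M$.

The next lemma shows that only the two largest entries of each $f_i$ matter, however different these two entries are from each other. For a pair $P=\{a,b\}$, write $f(P)=f(a)f(b)$.

\begin{lemma}\label{lem:cycle}
Let $P_1,\dots,P_k$ be frustrated. Let $f_1,\dots,f_k$ be positive vectors depending on $N$, such that $f_i(Q)/f_i(P_i)\to0$ as $N\to\infty$ for every $i$ and every pair $Q\ne P_i$. Then for large $N$, the matrix~\eqref{eq:M} satisfies:
\begin{enumerate}
\item $(\tr M)^2>\tr M^2$ if $k$ is odd;
\item $(\tr M)^2<\tr M^2$ and $\tr M<\rho(M)$ if $k$ is even.
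\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=\prod_if_i(P_i)$. By the Cauchy--Binet formula, $s^{-1}\Lambda^2M$ tends to a matrix with a single nonzero row and with trace
\[
\theta=(-1)^k\prod_i\Delta(P_i,P_{i+1}).
\]
Here $\theta>0$ for odd $k$ and $\theta<0$ for even $k$. As $(\tr M)^2-\tr M^2=2\tr\Lambda^2M$, the statements about $\tr M^2$ follow.

Let $\mu_1=\rho(M),\mu_2,\dots$ be the eigenvalues of $M$ in order of decreasing modulus. The eigenvalues $\mu_i\mu_j/s$, $i<j$, of $s^{-1}\Lambda^2M$ tend to $\theta,0,\dots,0$. Hence $\mu_1\mu_2/s\to\theta$ and $\mu_1\mu_j/s\to0$ for $j\ge3$. Thus $\rho(M)(\tr M-\rho(M))/s\to\theta$.
\end{proof}

Scaled blow-ups let the field depend on the degree, so they can produce any vectors $f_i$. This gives the simplest of our three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:scaled}]
The `if' part follows from Proposition~\ref{prop:suff}. Suppose that all scaled blow-ups of $G$ satisfy~\eqref{eq:swap}.

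We first show that there is no frustrated sequence of odd length $k$. Repeating the sequence three times if necessary, we may assume $k\ge3$. By Lemma~\ref{lem:cycle}, there are positive vectors $f_i$ with $(\tr M)^2>\tr M^2$. Let $H$ be a $k$-cycle with $i$ leaves attached to its $i$-th vertex. Its set of degrees is $J=\{1,3,4,\dots,k+2\}$. Put $\nu_1=\one$ and $\nu_{i+2}=f_i/(G\one)^i$, entrywise. If each vertex of degree $d$ had the field $\nu_d$, then $H$ and $H\times K_2$ would have partition functions $\tr M$ and $\tr M^2$.

Consider the scaled blow-up on $\Omega\times J$ in which $(a,j)$ has scale $N^{2j}$, and give $(a,j)$ the field $\nu_j(a)N^{-j^2}$. After summing over $j$, a vertex of degree $d\in J$ has the field
\[
\sum_{j\in J}\nu_j(a)N^{2jd-j^2}=N^{d^2}\bigl(\nu_d(a)+O(1/N)\bigr).
\]
So $Z(H)^2>Z(H\times K_2)$ for large $N$. Replacing the field by a further blow-up gives a contradiction.

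It remains to deduce that $G$ is Monge. Passing to a core, we may assume that $G$ has no twins and at least two colours. As $G$ is connected and non-bipartite, some odd matrix power $G^r$ is entrywise positive. It has the same kernel as $G$, so it has no twins. Let $\ip\cdot\cdot$ and $D$ refer to $G^r$. The absence of twins says that no pair is orthogonal to all pairs.

We claim that the pairs are connected under adjacency in $G^r$. If the component of $ab$ contained neither $ac$ nor $bc$, then $ab=ac-bc$ would be orthogonal to its own component, and hence to all pairs. So the three pairs in any triple lie in one component, which proves the claim. Moreover, some pair is adjacent to itself, because
\[
2\ip{ab}{cd}=D(a,d)+D(b,c)-D(a,c)-D(b,d).
\]

Let $\Delta$ refer to $G$. Since $-\Lambda^2(G^r)=\Delta^r$, the adjacency graph of $\Delta$ is connected and has an odd closed walk, which is not frustrated. Joining this walk to an even frustrated sequence, along a path traversed twice, would give an odd frustrated sequence. So the family of all pairs is balanced. Orient it so that $\Delta\ge0$, and hence $\Delta^r\ge0$. The three pairs of a directed triangle would sum to zero and have nonnegative products with every oriented pair. They would then be orthogonal to all pairs, which is impossible. Thus the orientation is a linear order satisfying~\eqref{eq:monge}.
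\end{proof}

\section{Simulating fields by trees}\label{sec:trees}

We now have to produce the vectors $f_i$ from one uniform field. As a warm-up, we do this for three proper colours.

\begin{example}
Let $G=K_3$ and $\lambda=(N^2,N,1)$. Up to a scalar, a root with $j$ leaves has $f_T\sim(N^{2-j},N,1)$. The two largest entries are at $\{1,2\}$ for $j=0$ and at $\{2,3\}$ for $j=3$. For $j=2$, the root almost surely has colour $2$. A root joined to two copies of this last tree has $f_T\sim(N^2,4/N,1)$, whose two largest entries are at $\{1,3\}$. The sequence $12,23,31$ is frustrated. By Lemma~\ref{lem:cycle}, a $12$-vertex unicyclic graph violates~\eqref{eq:swap} for the complete tripartite target $K_{N^2,N,1}$ when $N$ is large.
\end{example}

Throughout this section, $G$ is repulsive. Let $\psi_c(a)=\log G(a,c)\in\RR\cup\{-\infty\}$. A function $F\colon\Omega\to\RR\cup\{-\infty\}$ \emph{selects} a set $S$ if it is finite on $S$ and $F(a)>F(b)$ for all $a\in S$ and $b\notin S$. For $\ell\in\RR^\Omega$, let $\PP(\ell)$ be the smallest set of functions that contains $\ell$, is closed under adding constants, and obeys the rule
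\begin{equation}\label{eq:rule}
F,F'\in\PP(\ell),\quad F'\text{ selects }\{c\},\quad t>0\qquad\Longrightarrow\qquad F+t\psi_c\in\PP(\ell).
\end{equation}
A family of subsets of $\Omega$ is \emph{attainable} if there is a single $\ell$ such that each member is selected by some function in $\PP(\ell)$. We call $G$ \emph{tame} if, in every induced subgraph of $G$, every attainable family of pairs is balanced.

\begin{proposition}\label{prop:tame}
If a repulsive graph is not tame, then each of properties {\rm(1)}, {\rm(3)} and {\rm(4)} of Theorem~\ref{thm:AFM} fails for unicyclic graphs of arbitrarily large girth.
\end{proposition}
\begin{proof}
Passing to an induced subgraph, let $\ell$ witness that the pairs of a frustrated sequence form an attainable family. Use the field $\lambda=e^{N\ell}$. We claim that for each $F\in\PP(\ell)$ there are rooted trees $T_N$ and scalars $\kappa_N>0$ such that
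\[
N^{-1}\log(\kappa_Nf_{T_N})\to F.
\]
For $F=\ell$, take a single vertex. Suppose that $T_N$ and $T'_N$ work for $F$ and $F'$ in~\eqref{eq:rule}. Then $f_{T'_N}/f_{T'_N}(c)\to e_c$, so $Gf_{T'_N}/f_{T'_N}(c)\to G(\cdot,c)$. Joining $\lfloor tN\rfloor$ copies of $T'_N$ to the root of $T_N$ gives trees for $F+t\psi_c$. This proves the claim.

If $F$ selects the pair $P$, then $f_{T_N}(Q)/f_{T_N}(P)\to0$ for all pairs $Q\ne P$. Since $\Delta(P,P)>0$, repeating a term of a frustrated sequence keeps it frustrated. We may therefore apply Lemma~\ref{lem:cycle} with any sufficiently large $k$, of either parity.
\end{proof}

\subsection{Free colours}

In this subsection, every colour is looped, so all $\psi_c$ are finite. The rule~\eqref{eq:rule} adds only positive multiples of $\psi_c$. We want to add negative multiples too. For $A\subseteq\Omega$, let
\[
V_A=\operatorname{span}\bigl(\{\one\}\cup\{\psi_c:c\in A\}\bigr).
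\]
We call $A$ \emph{free} if every finite subset of every coset of $V_A$ in $\RR^\Omega$ is contained in $\PP(\ell)$ for some $\ell$. The empty set is free. Fix a maximal free set $A$ and write $V=V_A$. Let $\pi(a)\in V^*$ be evaluation at $a$, and let $\Pi$ be the convex hull of $\pi(\Omega)$. It is a polytope of dimension $\dim V-1$.

\begin{lemma}\label{lem:free}
With this notation, the following hold:
\begin{enumerate}
\item if $v-\psi_c$ selects $\{c\}$ for some $v\in V$, then $c\in A$;
\item each vertex of $\Pi$ is the image of exactly one colour, and this colour lies in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we show that $A\cup\{c\}$ is free. Let $\mathcal F$ be a finite subset of $F_0+V+\RR\psi_c$, and put $F_1=F_0-K\psi_c$ for a large $K$. Each $F\in\mathcal F$ can then be written as $F^-+t_F\psi_c$ with $F^-\in F_1+V$ and $t_F>0$. Also, $F_1+Kv=F_0+K(v-\psi_c)$ selects $\{c\}$. As $A$ is free, some $\PP(\ell)$ contains $F_1+Kv$ and all the functions $F^-$. By~\eqref{eq:rule}, it contains $\mathcal F$.

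For (2), let $B$ be the set of colours mapped to a given vertex, and choose $v\in V$ whose set of maximisers is $B$. Let $c\in B$ minimise $L(c,c)$. As $G$ is repulsive, every other $a\in B$ satisfies
\[
\psi_c(a)>\tfrac12\bigl(L(a,a)+L(c,c)\bigr)\ge\psi_c(c).
\]
So $Kv-\psi_c$ selects $\{c\}$ for large $K$, and $c\in A$ by (1). Then $\psi_c\in V$ is constant on $B$, which forces $B=\{c\}$.
\end{proof}

If $V=\RR^\Omega$, then the family of all subsets of $\Omega$ is attainable. By Lemma~\ref{lem:free}(2), this is the case when $|\Omega|\le2$. For three or four colours, one injective function in $V$ already attains a good deal.

\begin{lemma}\label{lem:sweep}
Let $\varphi\in V$.
\begin{enumerate}
\item If $\Omega=\{u,m,v\}$ and $\varphi(u)<\varphi(m)<\varphi(v)$, then each of the families $\{u,m,v,um,mv\}$ and $\{u,v,um,mv,uv\}$ is attainable. Here single letters denote singletons.
\item If $\Omega=\{x,a,b,y\}$ and $\varphi(x)<\varphi(a)<\varphi(b)<\varphi(y)$, then each of the families $\{xa,xb,xy,by\}$ and $\{xa,ab,ay,by\}$ is attainable.
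\end{enumerate}
\end{lemma}
\begin{proof}
We use the functions $F_0+t\varphi$, $t\in\RR$, with one $F_0$ for each family. For any $F_0$, letting $t\to\pm\infty$ selects the first colour, the first two, the last two, and the last. In (1), the remaining set is selected at $t=0$ by $F_0=e_m$ and $F_0=-e_m$, respectively.

In (2), list the values of $F_0$ in the order $x,a,b,y$, and let $K$ be large. The choice $F_0=(K,0,1,0)$ selects $xb$ at $t=0$, and selects $xy$ at some $t>0$ independent of $K$. The choice $F_0=(-K,0,-1,0)$ selects $ay$ at $t=0$, and selects $ab$ at some $t<0$ independent of $K$.
\end{proof}

\subsection{Loopless colours}

A loopless colour $z$ acts as a switch. Adding $\varepsilon\psi_z$ to a function sends its value at $z$ to $-\infty$ and changes the other values by only $O(\varepsilon)$.

\begin{lemma}\label{lem:switch}
Let $\Omega_0$ be the set of looped colours, and let $\mathcal S$ be attainable in $G[\Omega_0]$. Then the sets $S\cup Y$, where $S\in\mathcal S\cup\{\emptyset\}$ and $Y\subseteq\Omega\setminus\Omega_0$, form an attainable family in $G$.
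\end{lemma}
\begin{proof}
Let $\ell_0$ witness that $\mathcal S$ is attainable. Only finitely many functions occur in the applications of~\eqref{eq:rule} needed for this. Up to constants, each has the form $\ell_0+\sum_{c\in\Omega_0}t_c\psi_c$. Extend $\ell_0$ to $\ell\in\RR^\Omega$, and extend these functions by the same formulae. Choose the values of $\ell$ on the loopless colours to be distinct, and so large that $\ell$ and all the extended functions select $\Omega\setminus\Omega_0$.

The function $\ell$ selects its largest loopless colour, so~\eqref{eq:rule} allows us to switch that colour off. Doing so selects the next one, and so on. Hence we may switch off any set of loopless colours in any member of $\PP(\ell)$. When all of them are switched off, an extended function selects the same set as it did in $G[\Omega_0]$. By induction along the applications of~\eqref{eq:rule}, all the extended functions lie in $\PP(\ell)$. To select $S\cup Y$, take the extended function for $S$, or $\ell$ if $S=\emptyset$, and switch off the loopless colours outside $Y$.
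\end{proof}

\section{Classification of tame graphs}\label{sec:class}

A \emph{square} is a tensor product of two repulsive two-vertex graphs with positive entries. Our goal in this section is the following.

\begin{theorem}\label{thm:tame}
Every tame repulsive graph is Monge or a square.
\end{theorem}

Throughout, $G$ is repulsive. For distinct colours $a,m,b$, we say that $m$ is \emph{between} $a$ and $b$ if $\ip{am}{mb}\ge0$. In this case,
\begin{equation}\label{eq:longest}
D(a,b)=D(a,m)+D(m,b)+2\ip{am}{mb}>\max\{D(a,m),D(m,b)\}.
\end{equation}
So at most one colour of a triple is between the other two, and it is opposite the strictly longest side. By bilinearity, an order satisfies~\eqref{eq:monge} if and only if its consecutive pairs have nonnegative products with each other. In particular, a triple is Monge if and only if one of its colours is between the other two. In any Monge order, betweenness has its usual meaning.

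In a square, adjacent sides are orthogonal. So each corner is between its two neighbours, and the two diagonals have the same value of $D$. In particular, a square is not Monge.

\subsection{Three and four colours}

We apply the notation $A,V,\Pi$ to the subgraph induced on the looped colours $\Omega_0$. If $G$ is tame and $V=\RR^{\Omega_0}$, then the family of all pairs is attainable by Lemma~\ref{lem:switch}, and $G$ is Monge by Lemma~\ref{lem:order}. This covers all tame graphs with at most two looped colours.

\begin{lemma}\label{lem:three}
A tame graph on three colours is Monge.
\end{lemma}
\begin{proof}
We may assume that all colours are looped. By Lemma~\ref{lem:free}(2), $\Pi$ is a triangle, or a segment whose ends each come from one colour. In both cases $V$ contains an injective function. By Lemma~\ref{lem:sweep}(1), the three pairs form an attainable family, and Lemma~\ref{lem:order} applies.
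\end{proof}

\begin{lemma}\label{lem:fourloopless}
A tame graph on four colours, not all looped, is Monge.
\end{lemma}
\begin{proof}
We may assume that there is exactly one loopless colour $x$, and that $\dim V=2$. Then $\Pi$ is a segment. Its ends come from colours $u,v\in A$, and the third looped colour $m$ maps to its interior. The function $\psi_u-\psi_v\in V$ increases by $D(u,v)>0$ from $u$ to $v$, so its value at $m$ lies strictly in between. That is,
\begin{equation}\label{eq:umv}
\ip{um}{uv}>0\qquad\text{and}\qquad\ip{mv}{uv}>0.
\end{equation}
Let $\mathcal C=\{xu,xv,um,mv\}$. By Lemmas~\ref{lem:sweep}(1) and~\ref{lem:switch}, both $\mathcal C\cup\{xm\}$ and $\mathcal C\cup\{uv\}$ are attainable, and hence balanced.

The family $\mathcal C$ is connected. Indeed, $xu$ and $xv$ are adjacent because $G(x,x)=0$. As $uv=xv-xu$, each of $um$ and $mv$ is adjacent to one of them by~\eqref{eq:umv}. We may therefore orient the two balanced families so that they agree on $\mathcal C$, with $uv$ oriented as written. By~\eqref{eq:umv}, the pairs $um$ and $mv$ are then also oriented as written. The only product not yet known to be nonnegative is that of $uv$ with the oriented pair $\{x,m\}$, and it is nonnegative because $uv=um+mv$. Lemma~\ref{lem:order} completes the proof.
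\end{proof}

The exceptional family arises in the remaining case.

\begin{lemma}\label{lem:four}
A tame graph on four looped colours is Monge or a square.
\end{lemma}
\begin{proof}
All triples are Monge by Lemma~\ref{lem:three}, and $|A|\ge2$ by Lemma~\ref{lem:free}(2). Choose $x,y\in A$ maximising $D(x,y)$, and let $a,b$ be the other two colours. Put $\varphi=\psi_x-\psi_y\in V$, so that
\[
\varphi(d)-\varphi(c)=\ip{xy}{cd}\qquad\text{for all $c,d$}.
\]
By~\eqref{eq:longest}, any other $z\in A$ is between $x$ and $y$, which gives $\varphi(x)<\varphi(z)<\varphi(y)$. By Lemma~\ref{lem:free}(2), it follows that $x$ and $y$ are the unique minimiser and maximiser of $\varphi$ on all of $\Omega$. Hence, for $z\in\{a,b\}$,
\begin{equation}\label{eq:ends}
\ip{xz}{xy}>0,\qquad\ip{zy}{xy}>0,\qquad\ip{xz}{zy}\ge0.
\end{equation}
The last inequality holds because the first two say that neither $x$ nor $y$ is between the other two colours of the triple $\{x,z,y\}$.

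\begin{claim}
Some function in $V$ takes different values at $a$ and $b$.
\end{claim}
\begin{proof}
Suppose not. Then $\ip{ab}{xy}=0$, so $\ip{ab}{ax}=\ip{ab}{ay}$. Since $\ip{ab}{ax}+\ip{ba}{bx}=D(a,b)>0$, we may assume by symmetry that $\ip{ab}{ax}>0$. The functions $2e_a+e_b+t\varphi$ select $ax$, $ab$ and $ay$ as $t$ varies. These three pairs thus form a balanced family, and so $\ip{ax}{ay}\ge0$. Now $g=\frac12(\psi_x+\psi_y)-\psi_a$ satisfies
\[
g(z)-g(a)=-\tfrac12\ip{ax+ay}{az}<0\qquad\text{for $z\in\{x,y,b\}$}.
\]
By Lemma~\ref{lem:free}(1), we have $a\in A$. Then $g\in V$ and $g(a)\ne g(b)$, a contradiction.
\end{proof}

Label the colours so that $\varphi(a)\le\varphi(b)$, i.e., $\ip{ab}{xy}\ge0$. By the claim, a small perturbation of $\varphi$ within $V$ is strictly increasing along $x,a,b,y$. By Lemma~\ref{lem:sweep}(2), the families
\[
\mathcal S_1=\{xa,xb,xy,by\}\qquad\text{and}\qquad\mathcal S_2=\{xa,ab,ay,by\}
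\]
are balanced. The same holds for their mirror images under $x\leftrightarrow y$, $a\leftrightarrow b$, and this symmetry preserves all our assumptions.

\begin{claim}
Either $G$ is Monge, or both $xa$ and $by$ are orthogonal to both $xb$ and $ay$.
\end{claim}
\begin{proof}
By~\eqref{eq:ends}, every member of $\mathcal S_1$ has a positive product with $xy$. So any two members have a nonnegative product, and the same holds for the mirror image. In particular,
\[
\ip{xa}{by}\ge0\qquad\text{and}\qquad\ip{ay}{by}\ge0.
\]
If also $\ip{xa}{ab}\ge0$ and $\ip{ab}{by}\ge0$, then $x<a<b<y$ is a Monge order. By symmetry, we may therefore assume that $\ip{xa}{ab}<0$. Then
\[
\ip{ab}{ay}=\ip{ab}{xy}-\ip{xa}{ab}>0,\qquad
\ip{xa}{by}=\ip{xa}{ay}-\ip{xa}{ab}>0.
\]
The sequences $(xa,ab,ay)$ and $(xa,ab,ay,by)$ lie in $\mathcal S_2$, so they are not frustrated. This gives $\ip{xa}{ay}\le0$ and $\ip{ay}{by}\le0$, and hence both products vanish. Consequently, $\ip{ab}{by}=\ip{ay}{by}-D(b,y)<0$. The mirror image of the argument now applies and gives $\ip{xb}{by}=\ip{xa}{xb}=0$.
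\end{proof}

Assume the second alternative. The vector
\[
\delta=e_a+e_b-e_x-e_y=xa-by=xb-ay
\]
is orthogonal to all four of $xa,by,xb,ay$, and so it lies in the radical of the form. It spans the radical, because $xa$ and $xb$ are orthogonal and have positive products with themselves. In particular, $L\delta=\gamma\one$ for some $\gamma\in\RR$.

Suppose that $\gamma\ne0$. If $Lw=\sum_cw_c\psi_c$ is constant, then $0=\delta^TLw=\gamma\sum_cw_c$. So $w$ has sum zero and lies in the radical, i.e., it is a multiple of $\delta$. As $\delta$ has no zero entry, $\one$ and any three of the $\psi_c$ are linearly independent. If $|A|=2$, then $\Pi$ is a polygon and has at least three vertices, contrary to Lemma~\ref{lem:free}(2). Hence $|A|\ge3$, so $V=\RR^\Omega$ and $G$ is Monge.

Finally, suppose that $\gamma=0$. Rename $x,a,b,y$ as $00,10,01,11$. Then $L\delta=0$ says that $L(ij,i'j')$ is affine in $(i,j)$, and by symmetry it is affine in $(i',j')$. The coefficients of $ij'$ and $i'j$ equal $-\ip{xa}{xb}=0$. So $L(ij,i'j')=L_1(i,i')+L_2(j,j')$ for symmetric matrices $L_1,L_2$. As $G$ is repulsive, it is a square.
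\end{proof}

\subsection{From four colours to all colours}

\begin{lemma}\label{lem:local}
If every set of at most four colours of a repulsive graph $G$ induces a Monge graph, then $G$ is Monge.
\end{lemma}
\begin{proof}
Let $x,y$ maximise $D(x,y)$. By~\eqref{eq:longest}, every other colour is between $x$ and $y$. So $x$ is an end of the Monge order of any set $\{x,y,a,b\}$, and hence $x$ is never between two colours. It follows that in the Monge order of any set $\{x,a,b,c\}$, the colour $x$ is an end, and $D(x,\cdot)$ strictly increases away from it. Thus $D(x,\cdot)$ defines a linear order $<$ on $\Omega$, in which $b$ is between $a$ and $c$ whenever $a<b<c$. The Monge order of any set of at most four colours is therefore $<$ or its reverse. Each instance of~\eqref{eq:monge} involves at most four colours, so $<$ is a Monge order of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
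Suppose that $G$ is tame and not Monge. By Lemmas~\ref{lem:three}, \ref{lem:fourloopless}, \ref{lem:four} and~\ref{lem:local}, it contains an induced square. Suppose that there is a fifth colour $z$. Let $x$ be a corner of the square maximising $D(z,x)$. Let $a,b$ be its neighbours and let $y$ be the opposite corner.

The colour $x$ is between $a$ and $b$. By~\eqref{eq:longest} and the choice of $x$, it is neither between $z$ and $a$ nor between $z$ and $b$. No linear order has these properties, so $\{z,a,x,b\}$ is not Monge. It is therefore a square, with diagonals $ab$ and $xz$. Hence
\[
D(x,z)=D(a,b)=D(x,y).
\]
The Monge triple $\{x,y,z\}$ has a strictly longest side, which must then be $yz$. So $D(z,y)>D(z,x)$, contrary to the choice of $x$.
\end{proof}

We are now ready to prove the two main results.

\begin{proof}[Proof of Theorem~\ref{thm:AFM}]
Proposition~\ref{prop:suff} shows that (5) implies (2). Property (2) gives (1) when $k=1$. It also gives (3) and (4), since $Z(H\times K_2)=Z(H)^2$ for bipartite $H$.

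Let $G_0$ be a core of $G$. It is repulsive by Lemma~\ref{lem:AFM}, so (5) and (6) are equivalent by Lemma~\ref{lem:local}. A square has two positive eigenvalues, whereas $G_0$ has only one by interlacing. So if $G$ is not Monge, then $G_0$ is not tame by Theorem~\ref{thm:tame}. Proposition~\ref{prop:tame} then shows that (1), (3) and (4) fail as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
Proposition~\ref{prop:suff} gives the `if' part. Conversely, let $G$ be non-degenerate and swapping. A principal $2\times2$ submatrix $B$ with positive determinant has two positive eigenvalues. Then $(\tr B^3)^2>\tr B^6$, which violates~\eqref{eq:swap} for $H=K_3$. Hence every core of $G$ is repulsive. By Proposition~\ref{prop:tame} and Theorem~\ref{thm:tame}, either $G$ is Monge or every core is a square.

In the latter case, take a core with diagonals $xy$ and $ab$, and let $y'$ be a twin of $y$. Replacing $y$ by $y'$ does not change the form $\ip\cdot\cdot$, so it gives a square with diagonals $xy'$ and $ab$. The product structure of the two squares yields
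\[
G(x,x)G(x,y)=G(x,a)G(x,b)=G(x,x)G(x,y').
\]
So the proportional rows of $y$ and $y'$ are equal. The same holds at every corner, and thus $G$ is a blow-up of a square.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:AFM} and~\ref{thm:nondeg} concern all fields at once, and the fields in our counterexamples are far from constant. They do not determine whether~\eqref{eq:swap} holds in one prescribed field. In particular, they do not decide Conjecture~\ref{conj:zhao}, although they show that its vertex-weighted version is false for every $q\ge3$.

Proposition~\ref{prop:suff} also covers degenerate products. For example, the product of two hard-core graphs is an unweighted graph: a triangle with a pendant edge and a loop at the vertex where they meet. It is swapping. It is not Monge, since the pairs $\{00,10\}$, $\{00,11\}$, $\{00,01\}$, $\{10,01\}$ form a frustrated sequence. An injection that only exchanges the two colours above some vertices of $H$, as in Zhao's trick, would work for all scaled blow-ups too. By Theorem~\ref{thm:scaled}, no such injection proves~\eqref{eq:swap} for this target.

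For degenerate graphs, our simulation meets two obstacles. Ties can occur in the proof of Lemma~\ref{lem:free}(2), and an off-diagonal zero cannot be cancelled by a field. We do not know whether these hide further exceptions.

\begin{question}
Is every connected non-bipartite swapping graph either Monge or a blow-up of a tensor product of two two-vertex antiferromagnetic graphs?
\end{question}

\begin{thebibliography}{99}

\bibitem{Chen} X.~Chen, M.~Dyer, L.~A.~Goldberg, M.~Jerrum, P.~Lu, C.~McQuillan and D.~Richerby. The complexity of approximating conservative counting CSPs. \emph{J. Comput. System Sci.} 81 (2015).

\bibitem{Csikvari} P.~Csikv\'ari. Extremal regular graphs: the case of the infinite regular tree. arXiv:1612.01295.

\bibitem{GT} D.~Galvin and P.~Tetali. On weighted graph homomorphisms. In \emph{Graphs, Morphisms and Statistical Physics}, DIMACS Series 63, Amer. Math. Soc., 2004.

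\bibitem{GJP} L.~A.~Goldberg, M.~Jerrum and M.~Paterson. The computational complexity of two-state spin systems. \emph{Random Structures Algorithms} 23 (2003).

\bibitem{Harary} F.~Harary. On the notion of balance of a signed graph. \emph{Michigan Math. J.} 2 (1953).

\bibitem{Kahn} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combin. Probab. Comput.} 10 (2001).

\bibitem{KZ} V.~Kolmogorov and S.~\v{Z}ivn\'y. The complexity of conservative valued CSPs. \emph{J. ACM} 60 (2013).

\bibitem{LOS} J.~Lee, J.~Oh and J.~Seo. Counting homomorphisms in antiferromagnetic graphs via Lorentzian polynomials. arXiv:2506.13659.

\bibitem{LS} J.~Lee and J.~Seo. Antiferromagnetic models are clique-minimizing. arXiv:2608.17920.

\bibitem{Ruozzi} N.~Ruozzi. The Bethe partition function of log-supermodular graphical models. In \emph{Advances in Neural Information Processing Systems} 25, 2012. arXiv:1202.6035.

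\bibitem{SSSZ} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao. A reverse Sidorenko inequality. \emph{Invent. Math.} 221 (2020).

\bibitem{Sernau} L.~Sernau. Graph operations and upper bounds on graph homomorphism counts. \emph{J. Graph Theory} 87 (2018).

\bibitem{Vontobel} P.~O.~Vontobel. Counting in graph covers: a combinatorial characterization of the Bethe entropy function. \emph{IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{Zhao10} Y.~Zhao. The number of independent sets in a regular graph. \emph{Combin. Probab. Comput.} 19 (2010).

\bibitem{Zhao11} Y.~Zhao. The bipartite swapping trick on graph homomorphisms. \emph{SIAM J. Discrete Math.} 25 (2011).

\end{thebibliography}

\end{document}
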